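\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Reverse Time Migration for Extended Obstacles:\\ One Electromagnetic Image Determines the Shape}
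\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a reverse time migration (RTM) image at one frequency determines the shape of an extended electromagnetic scatterer in three dimensions. The scatterer is a finite union of Lipschitz bodies, each perfectly conducting, coated or penetrable. One polarization, an arbitrarily small far field aperture and an arbitrarily small sampling domain suffice. No weak scattering or high frequency approximation is made. The shape depends on the image with logarithmic stability, and a logarithm cannot be avoided. This holds for the real part of the cross-correlation, and for its imaginary part if the aperture is not centrally symmetric or the scatterer is coated. For lossless scatterers and symmetric apertures, the imaginary part is shown to determine the shape within a generic class. For a generic aperture, the images also determine a smooth refractive index.
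\end{abstract}

\section{Introduction}

In this paper we show that a scatterer can be recovered exactly from its RTM image. Let $D=D_c\cup D_\eta\cup D_n\subset\R^3$ be a nonempty bounded Lipschitz open set with connected exterior, boundary $\Ga$ and outer normal $\nu$. Its perfectly conducting part $D_c$, coated part $D_\eta$ and penetrable part $D_n$ have disjoint closures and may be empty. Their boundaries are $\Ga_c,\Ga_\eta,\Ga_n$, and we put $K=D_c\cup D_\eta$. A dipole at $x_s$ with polarization $p$ generates the field $E$ given by
\begin{align}
&\curl\curl E-k^2nE=\delta_{x_s}p\quad\text{in }\R^3\setminus\bar K,\label{p1}\\
&\nu\times E=0\ \text{ on }\Ga_c,\qquad \nu\times\curl E-\ii k\eta E_T=0\ \text{ on }\Ga_\eta,\\
&|x|(\curl E\times\hat x-\ii kE)\to0\quad\text{as }|x|\to\infty.\label{p3}
\end{align}
Here $k>0$ is fixed, $\hat x=x/|x|$, $E_T=\nu\times E\times\nu$, the functions $n,\eta$ are positive, and $n=1$ outside $D_n$.

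Direct methods for finding $D$ fall into two groups. The factorization method \cite{kg}, the probe method \cite{ike} and the singular sources method \cite{pot01} characterize $D$ exactly, and they work with the whole data operator. RTM only correlates the back-propagated data with an incident wave. Its classical justification is linearized and asymptotic in the frequency \cite{bey,osh}. Chen, Chen and Huang \cite{ccha,cch} analyzed it at a fixed frequency with multiple scattering included. They showed that, for distant transducers, the imaginary part of the correlation at a point $z$ is the power scattered or absorbed from a wave focused at $z$. From this they predicted, and confirmed numerically, that the image displays $\Ga$. Close relatives of RTM are orthogonality and direct sampling \cite{pot10,liu,hn,ln} and the topological derivative \cite{bbc}. For these one knows sign properties, two-sided bounds, decay away from $D$, and continuity of the image with respect to the data.

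To our knowledge, none of these results excludes that two different obstacles have the same image. Neither do the classical uniqueness theorems \cite{ck}, because in three dimensions migration discards information. The far field data depend on four variables, and the full aperture image keeps only their means over a three-parameter family of circles; see (\ref{fourier}). A similar question about the averaged Born approximation in the Calder\'on problem is studied in \cite{bcmm}.

Our main result, Theorem \ref{thm:main}, is that two scatterers whose images differ by at most $\varepsilon$ on some ball satisfy
\[
d_H(\bar D_1,\bar D_2)\le C|\log\varepsilon|^{-\gamma},
\]
where $d_H$ is the Hausdorff distance. There is no convexity, visibility or nontrapping assumption, and interior eigenvalues are not excluded. The theorem covers the real part of the correlation for every aperture, and its modulus, the analogue of the indicator in \cite{liu}, for the full aperture. It covers the imaginary part used in \cite{cch} for every aperture that is not centrally symmetric, such as a sphere with one small cap removed. In these cases the physical type of the scatterer need not be known. For coated obstacles the theorem covers the imaginary part for every aperture. We also recover the index of homogeneous bodies and, for a generic aperture, any smooth index. One case is settled only in part. For the imaginary part with a symmetric aperture and a lossless scatterer, we prove uniqueness only among nowhere analytic boundaries.

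The key observation is that the image splits into three terms which oscillate differently at infinity, and that each term is a response of the scatterer to a dipole placed at the sampling point. Their sum is an entire function, but each of them blows up on $\Ga$. Several of our tools are borrowed. Novikov \cite{nov} separated oscillating terms in the Atkinson--Wilcox expansion to recover a radiating solution from its imaginary part. Detecting a boundary by singular solutions goes back to Isakov \cite{isa} and Kirsch and Kress \cite{kk}. Our three terms are electromagnetic versions of the indicators in \cite{ike,pot01}, which are computed there from the full data, and the energy inequalities (\ref{energy}) are of the kind used in \cite{ike}. Stability by singular solutions and propagation of smallness is the method of Alessandrini and Di Cristo \cite{ad}.

Section 2 defines the image and describes the recovery procedure. Section 3 proves uniqueness and stability. Section 4 treats the refractive index and the lossless case.

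\section{The reverse time migration image}

We first fix the class of scatterers. Let $B(x,\rho)$ be the ball with center $x$ and radius $\rho$, $B_\rho=B(0,\rho)$, and $d(z)=\operatorname{dist}(z,D)$. We choose the unit of length so that $\bar D\subset B_1$. Dot products are bilinear. With $O=B_2\setminus\bar K$, let
\[
Y=\{w\in H(\curl;O):w_T\in L^2(\Ga_\eta)\},\qquad X=\{w\in Y:w_T=0\text{ on }\Ga_c\},
\]
normed by $\|w\|_Y=\|w\|_{H(\curl;O)}+\|w_T\|_{L^2(\Ga_\eta)}$, and put
\[
b(u,w)=\int_O(\curl u\cdot\curl w-k^2nu\cdot w)-\ii k\int_{\Ga_\eta}\eta\,u_T\cdot w_T+\int_{\pa B_2}G_e(\hat x\times u)\cdot w_T.
\]
Here $G_e$ maps $\hat x\times u$ to $\hat x\times\curl u$ for radiating solutions outside $B_2$. A scatterer is \emph{admissible} with constant $M\ge2$ if the following hold.
\begin{itemize}
\item[(A1)] For each $x_0\in\Ga$, the ball $B(x_0,1/M)$ meets only one of $D_c,D_\eta,D_n$. In this ball $D$ is, after a rotation, the region below the graph of an $M$-Lipschitz function. The functions $n,\eta$ take values in $[1/M,M]$.
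\item[(A2)] For each $x_0\in\Ga_n$, either $n\ge1+1/M$ or $n\le1-1/M$ throughout $D\cap B(x_0,1/M)$.
\item[(A3)] The operator $X\to X'$ defined by $b$ has an inverse of norm at most $M$.
\end{itemize}
Condition (A3) says that the direct problem is well posed. See \cite{monk,ccm} for the three kinds of scatterer, with $n$ piecewise smooth.

Let $g(x,y)=e^{\ii k|x-y|}/(4\pi|x-y|)$ and $\G=(\mathbb I+k^{-2}\na_x\na_x)g$. For $p\in\R^3$ and $\om\in S^2$ we write
\[
G_{z,p}(x)=\G(x,z)p,\qquad W_{\om,p}(x)=(p-(\om\cdot p)\om)e^{-\ii k\om\cdot x}.
\]
An \emph{incident field} is a solution $v$ of $\curl\curl v=k^2v$ near $\bar D$. Its scattered field is the $v^s\in Y$ with $(v+v^s)_T=0$ on $\Ga_c$ and
\begin{equation}\label{weak}
b(v^s,w)=k^2\int_{D_n}(n-1)v\cdot w-\int_{\Ga_\eta}(\nu\times\curl v-\ii k\eta v_T)\cdot w_T\qquad\forall w\in X.
\end{equation}
We extend $v^s$ by $-v$ in $K$, and as a radiating solution outside $B_2$. Its far field pattern is defined by $v^s=|x|^{-1}e^{\ii k|x|}(v^s_\infty(\hat x)+O(|x|^{-1}))$. Traces on $\pa K$ are taken from outside.

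The distribution $J_v=(\curl\curl-k^2)v^s$ is supported in $\bar D$. Since an entire radiating solution vanishes, $v^s=\G*J_v$ in $\R^3$. For incident fields $v,w$ we define
\[
\T(v,w)=\langle J_v,w\rangle.
\]
If $v,w$ are modified away from $\bar D$ so as to belong to $C_0^\infty(B_2)$, one integration by parts gives
\begin{equation}\label{Tvol}
\T(v,w)=\int_{B_2\setminus\Ga}(\curl v^s\cdot\curl w-k^2v^s\cdot w)+\int_{\Ga_\eta}\nu\times(v+v^s)\cdot\curl w.
\end{equation}
Applying (A3) to $v+v^s\in X$, we obtain
\begin{equation}\label{Tbd}
|\T(v,w)|\le C\|v\|_{C^1(B_2)}\|w\|_{C^1(B_2)}.
\end{equation}
The next lemma collects the standard reciprocity and energy identities.

\begin{lem}\label{lem:T}
The form $\T$ is symmetric. For $z\notin\bar D$ and $\om\in S^2$,
\begin{gather}
p\cdot v^s(z)=\T(v,G_{z,p}),\qquad 4\pi\,p\cdot v^s_\infty(\om)=\T(v,W_{\om,p}),\label{rec}\\
\Im\T(v,\bar v)=k\int_{S^2}|v_\infty^s|^2+k\int_{\Ga_\eta}\eta\,|(v+v^s)_T|^2.\label{opt}
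\end{gather}
\end{lem}

\begin{proof}
The identities (\ref{rec}) follow from $v^s=\G*J_v$. Let $S$ be the smooth boundary of a small neighborhood of $\bar D$, and put $[f,h]=\int_S(\nu\times\curl f\cdot h-\nu\times\curl h\cdot f)$. Green's formula gives $\T(v,w)=[v^s,w]$ and $[v,w]=0$. The radiation condition gives $[v^s,w^s]=0$, and the equation and boundary conditions give $[v+v^s,w+w^s]=0$. Hence $\T$ is symmetric. In the same way, with $E=v+v^s$,
\[
2\ii k\int_{\Ga_\eta}\eta|E_T|^2=[E,\bar E]=2\ii\Im\T(v,\bar v)+[v^s,\overline{v^s}],\qquad [v^s,\overline{v^s}]=-2\ii k\int_{S^2}|v^s_\infty|^2.\qedhere
\]
\end{proof}

We now fix a nonempty open aperture $\Sigma\subset S^2$, a nonempty finite set $P$ of real unit polarizations, and a sampling ball $\Om$, which need not meet $D$. From here on $C,c,\kappa,\gamma$ are positive constants depending only on $k,M,\Sigma,P,\Om$. They may change from line to line.

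The sources fill $R_s\Sigma$ and the receivers fill $R_r\Sigma$. Let $E^s(\cdot,x_s)=G_{x_s,p}^s$ be the scattered part of the solution of (\ref{p1})--(\ref{p3}). The RTM cross-correlation is
\[
\hat\cC_\Sigma(z)=k^2\sum_{p\in P}\int_{R_r\Sigma}\int_{R_s\Sigma}\overline{g(z,x_s)}\,p\cdot\overline{\G(z,x_r)}E^s(x_r,x_s)\,ds(x_s)\,ds(x_r).
\]
For $\Sigma=S^2$ its imaginary part is the functional $\hat I$ of \cite{cch}, summed over $P$. As $R\to\infty$ we have $4\pi Re^{-\ii kR}G_{R\om,p}=W_{\om,p}+O(R^{-1})$ in $C^1$ on bounded sets, and similarly for $g$. Thus (\ref{Tbd}) and (\ref{rec}) give, uniformly in $\Om$,
\begin{equation}\label{limit}
\hat\cC_\Sigma(z)=\cC_\Sigma(z)+O(R_s^{-1}+R_r^{-1}),
\end{equation}
where
\[
\cC_\Sigma(z)=\sum_{p\in P}\T(v_{z,p},v_{z,p}),\qquad v_{z,p}=\frac k{16\pi^2}\int_\Sigma e^{\ii k\om\cdot z}W_{\om,p}\,d\om.
\]
As in \cite{cch}, we analyze this leading term. For the full aperture we write $\cC=\cC_{S^2}$. Then $v_{z,p}=\Im G_{z,p}$, and (\ref{opt}) gives the formulas for $\Im\cC$ in \cite[Theorems 3.1 and 3.2]{cch}.

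Put $A(\om,\om')=(k/16\pi^2)^2\sum_p\T(W_{\om,p},W_{\om',p})$. This function is symmetric. By (\ref{Tbd}) it extends to an entire function on $\C^3\times\C^3$, with local bounds that are uniform over admissible scatterers. For $0<|\xi|<2$, the pairs of unit vectors with sum $\xi$ are $\om(\xi,t)$, $\om(\xi,t+\pi)$, where $t$ is the angle on the circle $\{\om\in S^2:\om\cdot\xi=|\xi|^2/2\}$. The measure $d\om\,d\om'$ is rotation invariant, has mass $16\pi^2$, and makes $|\xi|^2$ uniformly distributed on $[0,4]$. Therefore it equals $|\xi|^{-1}d\xi\,dt$, and
\begin{equation}\label{fourier}
\cC_\Sigma(z)=\int_{|\xi|<2}e^{\ii k\xi\cdot z}\,\frac{m_\Sigma(\xi)}{|\xi|}\,d\xi,\qquad m_\Sigma(\xi)=\int A(\om(\xi,t),\om(\xi,t+\pi))\,dt.
\end{equation}
The last integral is over those $t\in[0,2\pi)$ for which both arguments lie in $\Sigma$. The function $m=m_{S^2}$ is real analytic in $0<|\xi|<2$. If $\om_0\in\Sigma$, then $m_\Sigma=m$ near $2\om_0$, because the circle shrinks to $\om_0$ there.

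The recovery procedure is as follows. We state it for the complex correlation.

\begin{algorithm}{\sc(Recovery of the scatterer from the image)}\label{alg}\\
Given $\cC_\Sigma$ in $\Om$, continue it to $\R^3$ by its Taylor series.\\
$1^\circ$ Completion of the aperture: find $m_\Sigma$ from (\ref{fourier}), continue it analytically from a neighborhood of $2\om_0$ to obtain $m$, and form $\cC$.\\
$2^\circ$ Separation: for $\theta\in S^2$ find the coefficients of the expansion
\[
\cC(t\theta)=\sum_{j\ge2}\big(c_j(\theta)+c_j^+(\theta)e^{2\ii kt}+c_j^-(\theta)e^{-2\ii kt}\big)t^{-j},\qquad t\to\infty,
\]
and put $Q(t\theta)=2\sum_{j\ge2}c_j(\theta)t^{-j}$ for $t>3$.\\
$3^\circ$ Continuation: continue $Q$ analytically along paths in $\R^3$. The set of points that can be reached is $\R^3\setminus\bar D$.
\end{algorithm}

The coefficients in $2^\circ$ are determined recursively, since a nonzero combination of $1$ and $e^{\pm2\ii kt}$ does not tend to zero. Lemmas \ref{lem:split} and \ref{lem:blow} below justify steps $2^\circ$ and $3^\circ$.

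\section{The resolution analysis}

In this section we estimate the distance between two scatterers by the difference of their images. For $z\notin\bar D$ we define
\[
Q(z)=\sum_{p\in P}\T(G_{z,p},\bar G_{z,p}),\quad Q_+(z)=\sum_{p\in P}\T(G_{z,p},G_{z,p}),\quad Q_-(z)=\sum_{p\in P}\T(\bar G_{z,p},\bar G_{z,p}).
\]

\begin{lem}\label{lem:split}
In $\R^3\setminus\bar D$ we have
\begin{equation}\label{split}
\cC=\tfrac12Q-\tfrac14Q_+-\tfrac14Q_-.
\end{equation}
For $\theta\in S^2$, the functions $Q(t\theta)$ and $e^{\mp2\ii kt}Q_\pm(t\theta)$ of $t>3$ extend holomorphically to $|t|>3$, where they are bounded by $C|t|^{-2}$. The functions $Q,Q_\pm$ are real analytic in $\R^3\setminus\bar D$. For $z_0\in B_9\setminus\bar D$ they extend holomorphically to $\{z\in\C^3:|z-z_0|<d(z_0)/16\}$, where they are bounded by $Cd(z_0)^{-8}$.
\end{lem}

\begin{proof}
Substituting $\Im G_{z,p}=(G_{z,p}-\bar G_{z,p})/2\ii$ in the definition of $\cC$ gives (\ref{split}).

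For $x\in B_2$ we can write $|x-t\theta|=t(1-\lambda/t)^{1/2}(1-\bar\lambda/t)^{1/2}$ with $|\lambda|=|x|$. This is holomorphic and nonzero in $|t|>3$, and equals $t+O(1)$. Thus $e^{-\ii kt}G_{t\theta,p}$ and $e^{\ii kt}\bar G_{t\theta,p}$ extend holomorphically from $t>3$ to $|t|>3$, with $C^1(B_2)$ norm $O(|t|^{-1})$. Now apply (\ref{Tbd}) after multiplying by a fixed cut-off function.

Finally let $d=d(z_0)$. If $|x-z_0|\ge d/4$ and $|z-z_0|<d/16$, then $(x-z)\cdot(x-z)=|x-z_0|^2(1+\epsilon)$ with $|\epsilon|\le9/16$. Cut off $G_{z,p}$ and $\bar G_{z,p}$ inside $B(z_0,d/2)$, so that they vanish in $B(z_0,d/4)$. They then extend holomorphically in $z$, with $C^1(B_2)$ norm at most $Cd^{-4}$ if $z_0\in B_9$. We conclude by (\ref{Tbd}) again.
\end{proof}

To study these functions near $\Ga$ we need two known estimates for Lipschitz domains. The first is Meyers' estimate \cite{mey,gro} in its dual form; the exponent for the Laplacian is due to Jerison and Kenig \cite{jk}. The second is Costabel's $H^{1/2}$ estimate \cite{cos}, combined with $H^{1/2}\subset L^3$. Their constants depend on the domain only through its Lipschitz character.

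\begin{lem}\label{lem:known}
{\rm(i)} There is $q\in[3/2,2)$, depending only on $M$, such that for $f\in L^2(O)^3$ the solution $U\in H^1_0(O)$ of $\div(n\na U)=\div f$ satisfies $\|\na U\|_{L^q(O)}\le C\|f\|_{L^q(O)}$. If $n\equiv1$, one can take $q=3/2$.

{\rm(ii)} If $w\in H(\curl;O)$, $\div w=0$ and $w_T\in L^2(\pa O)$, then
\[
\|w\|_{L^3(O)}\le C(\|w\|_{H(\curl;O)}+\|w_T\|_{L^2(\pa O)}).
\]
\end{lem}

We compare the response to a nearby dipole with an electrostatic energy. Let $p\in P$, $\ell=1/(4M)$ and $0<d=d(z)\le\ell/4$. Choose smooth functions $\chi,\beta,\zeta$ with values in $[0,1]$ as follows. The function $\chi=\chi_0(|x-z|)$ equals $1$ on $B(z,\ell)$ and is supported in $B(z,2\ell)$. The function $\beta=\beta_0(|x-z|/d)$ vanishes on $B(z,d/4)$ and equals $1$ outside $B(z,d/2)$. The function $\zeta\in C_0^\infty(B_2)$ equals $1$ on $B_{7/4}$. The profiles $\chi_0,\beta_0$ are fixed. Put
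\[
\phi_0(x)=k^{-2}\,p\cdot\na_x\frac1{4\pi|x-z|},\qquad \phi=\beta\chi\phi_0.
\]
Let $U\in H_0^1(O)$ solve $\div(n\na U)=\Delta\phi$, extend it by zero to $K$, and define
\[
\psi=U-\phi,\qquad \cE=-\int_{B_2}\na\psi\cdot\na\phi\in\R.
\]

\begin{lem}\label{lem:static}
Let $\sigma=3/q-3/2\in(0,1/2]$. For $v,v'\in\{G_{z,p},\bar G_{z,p}\}$,
\begin{gather}
|\T(v,v')-k^2\cE|\le Cd^{\sigma-3},\label{st1}\\
\|(v+v^s)_T\|_{L^2(\Ga_\eta)}+\|v^s_\infty\|_{L^2(S^2)}\le Cd^{\sigma-3/2}.\label{st2}
\end{gather}
\end{lem}

\begin{proof}
Put $r=\beta\zeta(v-\na(\chi\phi_0))$. Then $\na\phi+r\in C_0^\infty(B_2)$ agrees with $v$ near $\bar D$. Since $g(x,z)-1/(4\pi|x-z|)$ is an entire function of $|x-z|$, we have $|r|\le C|x-z|^{-1}$ and $|\na r|\le C|x-z|^{-2}$. Also $|\na\phi|\le C|x-z|^{-3}$. Both $r$ and $\phi$ vanish in $B(z,d/4)$. Therefore
\begin{equation}\label{sizes}
\begin{gathered}
\|r\|_{L^2}\le C,\qquad \|\curl r\|_{L^2}\le Cd^{-1/2},\qquad \|\curl r\|_{L^2(\Ga)}\le Cd^{-1},\\
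\|\na\phi\|_{L^2}+\|\na\psi\|_{L^2}\le Cd^{-3/2},\qquad \|\na\phi\|_{L^q}\le Cd^{\sigma-3/2}.
\end{gathered}
\end{equation}
The field $j=n\na U-\na\phi=n\na\psi+(n-1)\na\phi$ is divergence free in $O$. Lemma \ref{lem:known}(i) gives $\|j\|_{L^q(O)}\le Cd^{\sigma-3/2}$.

Let $u=v^s-\na\psi+r$. Near $\bar D$ we have $u=v+v^s-\na U$. Hence $u=0$ in $K$, $u\in X$, and $u_T=(v+v^s)_T$ on $\Ga_\eta$. Moreover $(\na\psi)_T=0$ on $\pa B_2$ and $(\na\psi)_T=-(\na\phi)_T$ on $\Ga_\eta$. Substituting $v=\na\phi+r$ in (\ref{weak}), we find that the terms containing $\eta$ cancel and
\begin{equation}\label{ueq}
b(u,w)=k^2\int_Oj\cdot w+\int_O(\curl r\cdot\curl w-k^2r\cdot w)-\int_{\Ga_\eta}\nu\times\curl r\cdot w_T\qquad\forall w\in X.
\end{equation}
The last two integrals are at most $Cd^{-1}\|w\|_Y$. For the first, write $\zeta w=w_0+\na h$ with $h\in H_0^1(O)$ and $\div w_0=0$. The fields $w_0$ and $\zeta w$ have the same curl and the same tangential trace. By Lemma \ref{lem:known}(ii),
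\[
\Big|\int_Oj\cdot\zeta w\Big|=\Big|\int_Oj\cdot w_0\Big|\le\|j\|_{L^{3/2}}\|w_0\|_{L^3}\le C\|j\|_{L^q}\|w\|_Y.
\]
In $B_2\setminus\bar B_{3/2}$ we have $j=\na U$, where $U$ is harmonic and vanishes on $\pa B_2$. Thus $\|j\|_{L^2(B_2\setminus B_{7/4})}\le C\|j\|_{L^q}$, which gives the same bound for $\int_Oj\cdot(1-\zeta)w$. Now (A3) and (\ref{ueq}) yield
\[
\|u\|_Y\le Cd^{\sigma-3/2}.
\]
This proves (\ref{st2}), because $v^s_T=u_T$ on $\pa B_2$.

Write $v'=\na\phi+r'$ near $\bar D$, with $r'=r$ or $\bar r$. By (\ref{Tvol}),
\begin{align*}
\T(v,v')={}&\int_{B_2\setminus\Ga}\big(\curl(u-r)\cdot\curl r'-k^2(\na\psi+u-r)\cdot(\na\phi+r')\big)\\
&+\int_{\Ga_\eta}\nu\times u\cdot\curl r'.
\end{align*}
By (\ref{sizes}) and the bound for $u$, every term other than $-k^2\int\na\psi\cdot\na\phi$ is $O(d^{\sigma-3})$.
\end{proof}

\begin{lem}\label{lem:blow}
Let $z\in B_9\setminus\bar D$ and $d=d(z)$. Each of $|\Re Q(z)|$, $|Q_+(z)|$, $|Q_-(z)|$ lies between $cd^{-3}-C$ and $Cd^{-3}$. If $D=D_\eta$, then also
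\[
cd^{-2}-C\le\Im Q(z)\le Cd^{-2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:split} we may assume that $d$ is small. The equation for $U$ gives
\[
\cE=\int_{B_2}|\na\phi|^2-\int_On|\na U|^2,\qquad \int_On|\na U|^2=\max_{h}\int_O(2\na\phi\cdot\na h-n|\na h|^2),
\]
with the maximum over real $h\in H_0^1(O)$. The last integrand is at most $|\na\phi|^2/n$. If $\operatorname{supp}\phi$ does not meet $\bar K$, we may also take $h=\phi$. Hence
\begin{equation}\label{energy}
\begin{aligned}
\cE&\ge\int_K|\na\phi|^2+\int_{D_n}\Big(1-\frac1n\Big)|\na\phi|^2,\\
\cE&\le\int_{D_n}(n-1)|\na\phi|^2\qquad\text{if }\operatorname{supp}\phi\cap\bar K=\emptyset.
\end{aligned}
\end{equation}
The support of $\phi$ lies in one of the balls in (A1). By (A2), one of the two inequalities gives $|\cE|\ge c\int_D|\na\phi|^2$, with a sign of $\cE$ that does not depend on $p$. By (A1), $D\cap B(z,2d)$ contains a ball $B(y,cd)$. On it $|\na\phi|=|\na\phi_0|\ge(4\pi k^2)^{-1}|x-z|^{-3}$. Together with (\ref{sizes}) this shows $cd^{-3}\le|\cE|\le Cd^{-3}$, and the first assertion follows from (\ref{st1}).

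Now let $D=D_\eta$, so that we can take $\sigma=1/2$. The upper bound for $\Im Q$ follows from (\ref{opt}) and (\ref{st2}). For the lower bound put $v=G_{z,p}$ and $E=v+v^s$. The current $J_v$ is supported on $\Ga$, and for every smooth $w$,
\[
\langle J_v,w\rangle=\int_\Ga(\ii k\eta E_T\cdot w+\nu\times E\cdot\curl w).
\]
At the point $y$ above, $-v(y)=v^s(y)=(\G*J_v)(y)$. Consequently
\[
cd^{-3}\le|v(y)|\le C\|E_T\|_{L^2(\Ga)}\Big(\int_\Ga|x-y|^{-6}ds(x)\Big)^{1/2}\le Cd^{-2}\|E_T\|_{L^2(\Ga)}.
\]
Thus $\|E_T\|_{L^2(\Ga)}\ge cd^{-1}$, and (\ref{opt}) gives $\Im Q\ge cd^{-2}$.
\end{proof}

We call $\Sigma$ \emph{symmetric} if $\bar\Sigma=-\bar\Sigma$. We consider four choices of a real image $\cI$, and attach to each a function $F$ and an exponent $N$:
\[
\begin{array}{c|c|l|c|c}
&\cI&\text{hypothesis}&F&N\\\hline
\text{(a)}&\Re\cC_\Sigma&\text{none}&\Re Q&3\\
\text{(b)}&\Im\cC_\Sigma&\Sigma\text{ is not symmetric}&\Re Q&3\\
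\text{(c)}&\Im\cC_\Sigma&D=D_\eta&\Im Q&2\\
\text{(d)}&|\cC_\Sigma|&\Sigma=S^2&Q_+\overline{Q_-}&6
\end{array}
\]
In each case Lemma \ref{lem:blow} gives
\begin{equation}\label{Fbd}
c\,d(z)^{-N}-C\le|F(z)|\le C\,d(z)^{-N}\qquad\forall z\in B_9\setminus\bar D.
\end{equation}
Real parts, imaginary parts and conjugates are continued to complex $z$ by using $\overline{f(\bar z)}$. In particular $F$ is holomorphic, and bounded by $Cd(z_0)^{-16}$, in the balls of Lemma \ref{lem:split}.

We shall use the following form of the two-constants theorem. If $z_0$ is real and $f$ is holomorphic with $|f|\le H$ in the complex ball $|z-z_0|<\rho$, then
\begin{equation}\label{prop}
\sup_{|z-z_0|\le\rho/2}|f|\le H^{1-\lambda}\Big(\sup_{z\text{ real},\ |z-z_0|\le\rho/8}|f|\Big)^\lambda,
\end{equation}
where $\lambda\in(0,1)$ depends only on the dimension. It follows by applying the classical theorem in one variable at a time, and then the three circles theorem.

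Subscripts $1,2$ now refer to two scatterers that are admissible with the same $M$.

\begin{lem}\label{lem:transfer}
In each of the cases {\rm(a)--(d)}, if $\|\cI_1-\cI_2\|_{L^\infty(\Om)}\le e^{-L}$ with $L\ge1$, then
\[
|F_1(z)-F_2(z)|\le C\exp(-L^\kappa)\qquad\text{for }z\in\R^3,\ |z|\ge6.
\]
The hypothesis $D=D_\eta$ in {\rm(c)} is not needed here.
\end{lem}

\begin{proof}
We may assume that $L$ is large. Call a quantity \emph{negligible} if it is bounded by $C\exp(-L^\kappa)$ for some $C,\kappa$.

\emph{Step 1. Extrapolation.} Suppose that $f$ is entire on $\C^3$, $|f(z)|\le Ce^{4k|z|}$, and $f$ is negligible on $\Om$. By finitely many applications of (\ref{prop}), $|f|\le C\exp(-L^\kappa)$ on the complex unit ball. The three circles theorem with radii $1$, $L^{\kappa/4}$, $L^{\kappa/2}$ then gives
\[
|f(z)|\le C\exp(-L^\kappa/2+2kL^{\kappa/2})\qquad\text{for }|z|\le L^{\kappa/4}.
\]
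So $f$ is negligible on a complex ball whose radius is a positive power of $L$. By (\ref{fourier}) the growth condition holds for $\Re\cC_\Sigma$, $\Im\cC_\Sigma$ and $|\cC_\Sigma|^2$, and these functions are bounded by $C$ on $\R^3$.

\emph{Step 2. Passage to the full aperture in cases} (a)--(c). Let $f=\cI_1-\cI_2$, and let $m_\Sigma,m$ denote the differences for the two scatterers. Then $f=\int\mu(\xi)e^{\ii k\xi\cdot z}d\xi$, where $|\xi|\mu(\xi)$ is a fixed nonzero multiple of $m_\Sigma(\xi)\pm\overline{m_\Sigma(-\xi)}$.

If $\Sigma$ is not symmetric, there is $\om_0\in\Sigma$ with $-\om_0\notin\bar\Sigma$, and we put $\tilde m=m$. If $\Sigma$ is symmetric, the open set $-\Sigma$ meets $\bar\Sigma$ and hence meets $\Sigma$. We then choose $\om_0\in\Sigma\cap(-\Sigma)$ and put $\tilde m(\xi)=m(\xi)\pm\overline{m(-\xi)}$. In both cases $\mu$ is a fixed nonzero multiple of $\tilde m/|\xi|$ on a small closed ball $B'\subset\{0<|\xi|<2\}$ near $2\om_0$.

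Choose $\varphi$ in the Gevrey class of order two, supported in $B'$ and equal to $1$ on a smaller ball. Put $h=\int\varphi\mu\,e^{\ii k\xi\cdot z}d\xi$. Then $h=\check\varphi*f$, where $\check\varphi$ is the suitably scaled inverse Fourier transform of $\varphi$. Since $\mu$ is analytic on $B'$ with uniform bounds, $\varphi\mu$ has uniform Gevrey bounds. Therefore
\[
|h(z)|+|\check\varphi(z)|\le Ce^{-c|z|^{1/2}}\qquad\forall z\in\R^3.
\]
By Step 1, $f$ is negligible for $|z|\le L^\kappa$. The convolution formula shows that $h$ is negligible for $|z|\le L^\kappa/2$. Hence $\|h\|_{L^1(\R^3)}$ is negligible, and so is $\tilde m$ on the smaller ball.

Write $\xi=2\cos\alpha\,\mathcal Re_3$ with $0<\alpha<\pi/2$ and $\mathcal R\in SO(3)$. Then we can take $\om(\xi,t)=\mathcal R(\sin\alpha\cos t,\sin\alpha\sin t,\cos\alpha)$. So $\tilde m$, as a function of $(\alpha,\mathcal R)$, is holomorphic and bounded by $C$ in a fixed complex neighborhood of the compact connected manifold $S^1\times SO(3)$. By (\ref{prop}) in finitely many charts, $\tilde m$ is negligible everywhere. In view of (\ref{fourier}), $\Re(\cC_1-\cC_2)$ is negligible on $\R^3$ in cases (a) and (b), and $\Im(\cC_1-\cC_2)$ is negligible in case (c).

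\emph{Step 3. Separation.} Let $f$ be the function just obtained, or $|\cC_1|^2-|\cC_2|^2$ in case (d). Fix $\theta\in S^2$. By Step 1, $f(t\theta)$ is negligible for complex $|t|\le3\rho$, where $\rho>6$ is a positive power of $L$. By Lemma \ref{lem:split},
\[
f(t\theta)=\sum_{j=-l}^{l}e^{2\ii jkt}a_j(t),\qquad|t|>3,
\]
where the $a_j$ are holomorphic and bounded by $C$, including at infinity. In cases (a)--(c), $l=1$ and $(F_1-F_2)(t\theta)=2a_0(t)$. In case (d), $l=2$ and $(F_1-F_2)(t\theta)=16e^{4\ii kt}a_2(t)$.

On the arc $|t|=\rho$, $\Im t\le-\rho/2$, we have $|e^{2\ii kt}|\ge e^{k\rho}$. Dividing by $e^{2\ii lkt}$ gives $|a_l|\le Ce^{-k\rho}$ there. By the two-constants theorem in $|t|>\rho$, $a_l$ is negligible for $|t|\ge2\rho$. The opposite arc gives the same for $a_{-l}$. If $l=1$, it follows that $a_0$ is negligible on the real segment $[2\rho,3\rho]$. The two-constants theorem in $\{|t|>\rho\}\setminus[2\rho,3\rho]$ then shows that $a_0$ is negligible on $|t|=4\rho$. By scaling, the harmonic measures used here do not depend on $\rho$.

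The coefficient we need is thus at most $C\exp(-L^\kappa)$ on $|t|=4\rho$. The three circles theorem in $3<|t|<4\rho$ bounds it by $C\exp(-cL^\kappa/\log L)$ on $|t|=6$, which is negligible. The maximum principle extends this bound to $|t|\ge6$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Consider two scatterers that are admissible with constant $M$, in any of the cases {\rm(a)--(d)}. If $\|\cI_1-\cI_2\|_{L^\infty(\Om)}\le\varepsilon$ with $0<\varepsilon\le1/e$, then
\begin{equation}\label{main}
d_H(\bar D_1,\bar D_2)\le C|\log\varepsilon|^{-\gamma},
\end{equation}
where $C,\gamma>0$ depend only on $k,M,\Sigma,P,\Om$. In particular, if $\cI_1=\cI_2$ in $\Om$, then $D_1=D_2$.
\end{thm}

\begin{proof}
Put $L=|\log\varepsilon|$. Let $y\in\bar D_2$ with $t=d_1(y)>0$. By symmetry it suffices to show $t\le CL^{-\gamma}$.

The exterior of $D_1$ is connected and satisfies (A1), so it has the John property with constants depending only on $M$. That is, there is a curve $z(s)\in\bar B_8$, $0\le s\le s_0\le C$, parameterized by arc length, with
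\[
z(0)=y,\qquad|z(s_0)|=8,\qquad d_1(z(s))\ge c(s+t).
\]
By (\ref{Fbd}) we can fix $\delta\in(0,1/2)$, independent of $y$ and of the scatterers, such that
\begin{equation}\label{gap}
|F_1(z)-F_2(z)|\ge1\qquad\text{whenever }|z|\le8\text{ and }d_2(z)=\delta d_1(z)>0.
\end{equation}
The ratio $d_2/d_1$ is zero at $z(0)$ and at least $7/9$ at $z(s_0)$. Let $s_*$ be the last value of $s$ at which it equals $\delta$. For $s_*\le s\le s_0$ we then have
\[
\rho(s):=\tfrac1{16}\min\{d_1(z(s)),d_2(z(s))\}\ge c(s+t).
\]
In the complex ball with center $z(s)$ and radius $\rho(s)$, the function $F_1-F_2$ is holomorphic and bounded by $Ct^{-16}$.

Define $s_{j+1}=\max\{s_*,s_j-\rho(s_j)/4\}$. Since $s_j+t$ decreases geometrically, this sequence reaches $s_*$ after at most $C\log(4/t)$ steps. Since $\rho$ has Lipschitz constant $1/16$, we have $B(z(s_{j+1}),\rho(s_{j+1})/8)\subset B(z(s_j),\rho(s_j)/2)$. The first ball lies in $|z|\ge6$, where Lemma \ref{lem:transfer} applies. Iterating (\ref{prop}) and using (\ref{gap}), we get a constant $C_1$ such that
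\[
1\le|(F_1-F_2)(z(s_*))|\le Ct^{-16}\exp(-c\,t^{C_1}L^\kappa).
\]
Hence $t^{C_1}L^\kappa\le C\log(4/t)\le C/t$. This is the claim with $\gamma=\kappa/(C_1+1)$. The last assertion follows as $\varepsilon\to0$, since a Lipschitz open set is the interior of its closure.
\end{proof}

By (\ref{limit}), the estimate also holds for the images formed from $\hat\cC_\Sigma$ with large finite radii, if $\varepsilon$ is replaced by $\varepsilon+R_s^{-1}+R_r^{-1}$.

The logarithm in (\ref{main}) cannot be avoided, by the counting argument of \cite{man,dr}. Take penetrable scatterers with a fixed constant $n\ne1$ so close to $1$ that (A3) holds for all shapes. On $B_{1/2}$, raise or omit a bump of height and width comparable to $\delta$ at each of $c\delta^{-2}$ sites. This gives $2^{c\delta^{-2}}$ uniformly admissible scatterers at mutual distance at least $c\delta$. On $\Om$, each $\cC_\Sigma$ is approximated within $e^{-L}/4$ by a Taylor polynomial of degree $CL$. Rounding the coefficients divides these functions into at most $\exp(CL^4)$ classes of diameter $e^{-L}$. If $\delta$ is a small multiple of $L^{-2}$, two scatterers fall into one class. Thus (\ref{main}) fails for $\gamma>2$ in cases (a), (b) and (d). In particular, Algorithm \ref{alg} solves a severely ill-posed problem and would need regularization in practice.

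\section{Further uniqueness results}

In this section we show that the image also determines material properties. We then turn to the lossless case that Theorem \ref{thm:main} leaves out.

\subsection{The refractive index}

\begin{thm}\label{thm:bdry}
Suppose that $\Ga$ has a tangent plane at $x_0$. Put $\tau=1$ if $x_0\in\pa K$. If $x_0\in\Ga_n$, suppose that $n$ has a limit $n_0$ at $x_0$ from inside $D$, and put $\tau=(n_0-1)/(n_0+1)$. Then
\[
\lim_{s\to0^+}s^3Q(x_0+s\nu)=\frac{\tau}{32\pi k^2}\sum_{p\in P}\big(1+(p\cdot\nu)^2\big).
\]
Consequently, among scatterers made of perfect conductors and homogeneous penetrable bodies, the image in case {\rm(a)} or {\rm(b)} determines the shape, the type and the index of every body.
\end{thm}

\begin{proof}
Take $z=x_0+s\nu$ in Lemma \ref{lem:static}, and note that $d/s\to1$. Put $\phi_s(y)=s^2\phi(x_0+sy)$ and $\psi_s(y)=s^2\psi(x_0+sy)$, extended by zero. Then $s^3\cE=-\int_{\R^3}\na\psi_s\cdot\na\phi_s$. In the homogeneous space $\dot H^1(\R^3)$, the $\psi_s$ are bounded and $\phi_s\to\phi_*$, where $\phi_*$ is the dipole potential with pole $\nu$ multiplied by $\beta_0(|y-\nu|)$.

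The rescaled scatterers converge locally to the half space $\Pi=\{y\cdot\nu<0\}$. Every weak limit $\psi_*$ of the $\psi_s$ is therefore harmonic outside $\bar\Pi$. In the non-penetrable case it equals $-\phi_*$ in $\Pi$. In the penetrable case it solves $\div(n_*\na(\psi_*+\phi_*))=\Delta\phi_*$, with $n_*=n_0$ in $\Pi$ and $n_*=1$ elsewhere. Each problem has a unique solution in $\dot H^1$. By the method of images, it is the even reflection across $\pa\Pi$ of $-\tau\phi_*|_\Pi$. Since $\psi_*$ is harmonic outside $\bar\Pi$ and equals $-\tau\phi_*$ on $\pa\Pi$, we obtain
\[
s^3\cE\to-\int_{\R^3}\na\psi_*\cdot\na\phi_*=2\tau\int_\Pi|\na\phi_*|^2=\tau\,\frac{1+(p\cdot\nu)^2}{32\pi k^4}.
\]
The limit formula now follows from (\ref{st1}).

Equal images give $D_1=D_2$ by Theorem \ref{thm:main}. They give $\Re Q_1=\Re Q_2$ in the exterior by Lemma \ref{lem:transfer} and analyticity. Hence $\tau_1=\tau_2$ almost everywhere on $\Ga$.
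\end{proof}

A Lipschitz hypersurface is \emph{nowhere analytic} if no nonempty open piece of it is real analytic. Such hypersurfaces are generic, in the sense of Baire, among the $C^\infty$ ones.

\begin{lem}\label{lem:zero}
A real analytic function on a connected open set that vanishes on a nowhere analytic Lipschitz hypersurface $S$ in that set is identically zero.
\end{lem}

\begin{proof}
We may assume that the function is real. If it is not zero, some derivative $h$ of it vanishes on $S$ while $\na h\ne0$ at a point of $S$. Near that point $S$ lies in the analytic hypersurface $\{h=0\}$. By invariance of domain it is open in that hypersurface, a contradiction.
\end{proof}

The next theorem shows that for a generic aperture, migration loses no information. It does not use (A2).

\begin{thm}\label{thm:generic}
Suppose that near a point $\om_0\in\pa\Sigma$ with $-\om_0\notin\pa\Sigma$, the aperture is the region on one side of a nowhere analytic $C^1$ arc $\Lambda$. Suppose that two scatterers have the same image $\Im\cC_\Sigma$ in $\Om$ for each of the six single polarizations $e_i$ and $(e_i+e_j)/\sqrt2$, $i<j$. Then their far field patterns coincide for all incident plane waves. In particular, the six images determine a positive index $n\in C^\infty(\R^3)$ with $n-1$ compactly supported.
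\end{thm}

\begin{proof}
Fix one polarization, and let $A,m,m_\Sigma$ denote the differences for the two scatterers. By analyticity in $z$ and (\ref{fourier}), $m_\Sigma(\xi)=\overline{m_\Sigma(-\xi)}$ almost everywhere.

Take a circle on $S^2$ of small radius $\alpha$, whose center lies in $\Sigma$ at distance $\alpha/2$ from $\om_0$ along the normal to $\Lambda$. It crosses $\Lambda$ transversally at exactly two points, and its arc $t_1\le t\le t_2$ outside $\Sigma$ is shorter than half of it. Its antipodal circle does not meet $\pa\Sigma$. The same is true of all nearby circles. For the corresponding $\xi$ we have $m_\Sigma(-\xi)=\iota\,m(-\xi)$ with a fixed $\iota\in\{0,1\}$. Since $A$ is symmetric, the real analytic function
\[
\Psi(\xi,t_1,t_2)=m(\xi)-\iota\,\overline{m(-\xi)}-2\int_{t_1}^{t_2}A(\om(\xi,t),\om(\xi,t+\pi))\,dt
\]
vanishes, near the chosen configuration, whenever both points $\om_j=\om(\xi,t_j)$ lie on $\Lambda$.

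As analytic coordinates in place of $(\xi,t_1,t_2)$ we can use $\om_1$, $\om_2$ and the angle of the plane of the circle about the chord $\om_1\om_2$. Applying Lemma \ref{lem:zero} first in $\om_1$ and then in $\om_2$ gives $\Psi\equiv0$. Differentiating in $t_2$ shows that $A$ vanishes on an open subset of $S^2\times S^2$, and hence everywhere.

This holds for all six polarizations, so the bilinear form $(p,p')\mapsto(\T_1-\T_2)(W_{\om,p},W_{\om',p'})$ is antisymmetric. It vanishes when $p=\om$ or $p'=\om'$. An antisymmetric form in three dimensions with two independent vectors in its kernel is zero. So the form vanishes for $\om\ne\pm\om'$, and by continuity for all $\om,\om'$. By (\ref{rec}) the far field patterns coincide. The last assertion follows from the theorem of Colton and P\"aiv\"arinta \cite{cp} that these patterns, at one frequency, determine a smooth index.
\end{proof}

\subsection{Lossless scatterers and symmetric apertures}

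For a symmetric aperture, our argument extracts only $\Im Q$ from $\Im\cC_\Sigma$. If $D_\eta=\emptyset$, this function need not blow up on $\Ga$. We show that it still detects where the scattered fields cease to be analytic. The use of nowhere analytic boundaries as barriers to continuation is known from problems with few incident waves; see \cite{hns}.

\begin{thm}\label{thm:lossless}
Let $\Sigma$ be any aperture and $P=\{e_1,e_2,e_3\}$. Consider two admissible scatterers with $D_\eta=\emptyset$ and nowhere analytic boundaries. If penetrable parts are present, assume that $\Ga_n$ is $C^\infty$ and that $n$ is locally constant in $D_n$ near $\Ga_n$. If the images $\Im\cC_\Sigma$ agree in $\Om$, then $D_1=D_2$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:transfer} and analyticity, $\Im Q_1=\Im Q_2$ in the unbounded component $\mathcal G$ of $\R^3\setminus(\bar D_1\cup\bar D_2)$. Lemma \ref{lem:T} gives
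\[
\Im Q(z)=\|V(z)\|^2,\qquad V(z)=\frac{\sqrt k}{4\pi}\big(W^s_{\om,e_j}(z)\big)_{j=1}^3\in L^2(S^2_\om;\C^{3\times3}).
\]
Since $(\Delta+k^2)V=0$, we have $(\Delta+2k^2)\|\na^lV\|^2=2\|\na^{l+1}V\|^2$. Hence $\|\na^lV_1\|=\|\na^lV_2\|$ in $\mathcal G$ for all $l\ge0$.

Suppose that $D_1\ne D_2$. Both exteriors are connected, so after exchanging the indices if necessary there is $x_0\in(\pa\mathcal G\cap\Ga_1)\setminus\bar D_2$. Near $x_0$ we have $\|\na^lV_2\|\le H^{l+1}l!$ for some $H$. The same bounds hold for $V_1$ at nearby points of $\mathcal G$. Thus a Taylor series of $V_1$ converges in a small cylinder $\cN$ about $x_0$, chosen so that $\cN\setminus\bar D_1$ is connected and lies in $\mathcal G$. It follows that for every $L^2$ superposition of incident plane waves, the exterior total field of $D_1$ has an analytic extension $\tilde E$ to $\cN$.

We claim that $\nu\times\tilde E\not\equiv0$ on $\Ga_1\cap\cN$ for some such field. Otherwise the cross product of any two of them vanishes on $\Ga_1\cap\cN$. By Lemma \ref{lem:zero} it then vanishes in the whole exterior. Passing to the limit, the total fields of any two plane waves would be parallel everywhere, which is false near infinity. This proves the claim, and shows that $x_0$ is not on a conductor.

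So $x_0$ lies on a penetrable part, and we may assume that $n\ne1$ is constant in $D_1\cap\cN$. Let $E$ be the interior total field, which is smooth up to $\Ga_1$, and put $h=\curl(E-\tilde E)$. Then
\[
\div h=0,\qquad\curl h=k^2(nE-\tilde E),\qquad\Delta h+k^2nh=k^2(1-n)\curl\tilde E.
\]
On $\Ga_1\cap\cN$ the transmission conditions give $h=0$ and $\curl h=k^2(n-1)\tilde E_T$. Hence $\pa_\nu h=k^2(n-1)\tilde E\times\nu$. By the claim, the real or imaginary part $f$ of some component of $h$ has $\pa_\nu f\ne0$ at some point. Near that point,
\[
\Delta f+k^2nf=f_0\ \text{ in }D_1,\qquad f=0\ \text{ and }\ |\na f|^2-Z\cdot\na f=0\ \text{ on }\Ga_1.
\]
Here $f_0$ and the vector field $Z$ are real analytic in $\cN$, and $\pa_\nu f=Z\cdot\nu$. The last boundary condition is oblique, since its derivative with respect to $\na f$ has normal component $2\pa_\nu f-Z\cdot\nu=\pa_\nu f\ne0$.

By a theorem of Kinderlehrer and Nirenberg \cite{kn}, a $C^1$ surface is analytic if a solution of an analytic elliptic equation on one side, of class $C^2$ up to the surface, vanishes there with nonzero gradient and satisfies an analytic oblique condition. So $\Ga_1$ contains an analytic piece, a contradiction.
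\end{proof}

For a symmetric aperture we do not know whether $\Im\cC_\Sigma$ alone determines every scatterer with a lossless part, for example every conductor with an analytic boundary. By Theorem \ref{thm:main}, no such ambiguity remains if the real part of the correlation is kept, or if one small cap is removed from the aperture.

\end{document}
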